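\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=brown,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CR}{\mathcal{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\bal}[1]{\langle #1\rangle}
\newcommand{\best}{\textnormal{best}}
\newcommand{\worst}{\textnormal{worst}}

\title{Manipulability of committee selection rules of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Duggan-Schwartz theorem finds a weak dictator in a set-valued election that is safe from optimists and pessimists, provided each of at least three alternatives can win alone. Ianovski and Wilson proved a dictatorship theorem for irreducible rules that always elect two alternatives, and suspected that it extends to larger committees. We determine exactly how far it extends. Consider rules that elect $k$ out of $m\geq 3$ viable alternatives, and whose range is not a product. Strategy-proofness for optimists and pessimists forces a weak dictator if and only if $k\leq 4$. It forces a range dictator if and only if $k\leq 2$, or $k=3$ and $m\geq 5$. For onto rules we obtain an analogue of the Duggan-Schwartz theorem for every $k$: a weak dictator exists whenever $m\geq k+2$, which is best possible for $k\geq 5$. The number of alternatives needed to force a voter who appoints the whole committee is $k+o(k)$, but exceeds $k$ by an unbounded amount.
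\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}{\slshape
There is no trust between partners in rule, and no power will endure a colleague.}\\ \medskip
--- Lucan, Pharsalia. Book I.
\end{flushright}

An election with one winner and at least three viable alternatives is either manipulable or dictatorial \citep{Gibbard1973,Satterthwaite1975}. To say anything similar about elections with several winners, one must first decide when a voter counts one set of winners as better than another. \citet{Duggan2000} showed that very little need be assumed. In the formulation of \citet{Taylor2002} (see also \citealp{Ianovski2016}), it is enough to guard against optimists, who judge a set by its best member, and pessimists, who judge it by its worst. If each of at least three alternatives can be the sole winner, some voter will then always have his first choice among the winners.

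A rule that fills $k\geq 2$ seats never has a sole winner. For such rules \citet{Ozyurt2008} and \citet{Reffgen2011} obtain dictatorship theorems from the linked domains of \citet{Aswal2003}. Lexicographic preferences over sets are treated by \citet{Campbell2002} and \citet{Ozyurt2009}. \citet{Barbera2005} allow an arbitrary family of feasible committees, and show that for additive preferences a strategy-proof rule is governed by the decomposition of its range into a Cartesian product. In all of these models a voter may be moved by a change in any seat. Optimists and pessimists together watch only two seats, so for $k\geq 3$ these theorems do not apply to them.

The closest result to ours is that of \citet{IW}, who keep the optimists and pessimists and take $k=2$. They prove that unless the rule is the union of two disjoint social choice functions, it has a \emph{range dictator}: a voter who always receives his favourite among the committees that can be elected. They suspect that something similar is true for larger $k$, and point out that their proof gives no way forward. Its monotonicity lemmata, its representation of the range as a graph, and its reduction to linked domains all depend on the best and worst members being the whole committee. They also single out onto rules as a case of independent interest.

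\subsection{Our contribution}

We answer both questions, in the same model of manipulation and for any number of voters from two upwards. Let $m\geq 3$ be the number of alternatives, all of them viable, and let $k<m$.

We call a rule \emph{indecomposable} if its range is not a product. For strategy-proof rules with $k=2$ this is the irreducibility of Ianovski and Wilson. For $k=3$ their literal definition already admits a trivial counterexample (Example~\ref{ex:literal}). Our main result (Theorem~\ref{thm:main}) is that strategy-proof indecomposable rules must have a weak dictator precisely when $k\leq 4$, and must have a range dictator precisely when $k\leq 2$, or $k=3$ and $m\geq 5$. Thus the consular theorem extends to three seats with one exceptional value of $m$, extends to four seats in the Duggan-Schwartz form, and fails from five seats on, whatever the number of alternatives.

For onto rules there is a dictatorship theorem for every committee size. A weak dictator must exist if and only if $m\geq k+2$ or $k\leq 4$ (Theorem~\ref{thm:onto}). A voter who appoints the whole committee must exist once $m\geq 2k$, and in fact once $m\geq k+o(k)$, but for large $k$ he need not exist when $m\leq k+\frac13\log_2k$ (Theorem~\ref{thm:strong}).

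We do not extend preferences to committees. Instead we ask which coalitions can keep which alternatives off the committee, and show that this can be read off from elections with a single loser. We borrow three standard devices: studying the options one voter leaves to another \citep{BarberaPeleg1990}, merging voters \citep{Sen2001}, and intersecting decisive coalitions \citep{Kirman1972}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:onto} rely on no earlier theorem. Theorem~\ref{thm:strong} uses a theorem and a construction of \citet{Erdos1963,Erdos1964}.

\section{Preliminaries}

We write $X+a$ for $X\cup\set{a}$ and $X-a$ for $X\setminus\set{a}$.

\begin{definition}
Let $V$ be a finite set of voters and $A$ a set of $m$ alternatives, and let $1\leq k<m$. A \emph{ballot} is a linear order on $A$, and a \emph{profile} $P$ assigns a ballot $P_i$, also written $\succeq_i$, to each voter $i$. The restriction of $P$ to $B\sub A$ is $P|B$.

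A \emph{$k$-committee selection rule}, or simply a \emph{rule}, maps each profile $P$ to a $k$-element set $F(P)\sub A$. The members of $F(P)$ are \emph{elected} and the other alternatives \emph{lose}. We write $\CR$ for the range of $F$. The rule is \emph{onto} if $\CR$ contains every $k$-element set, and \emph{weakly viable} if every alternative belongs to a member of $\CR$.
\end{definition}

In our theorems $V$ is any fixed set of at least two voters. In our examples only voters 1 and 2 are consulted.

\begin{definition}
Let $\best(P_i,X)$ and $\worst(P_i,X)$ be the highest and lowest members of $X$ in $P_i$. Put $X\succeq_i^OY$ if $\best(P_i,X)\succeq_i\best(P_i,Y)$, and $X\succeq_i^PY$ if $\worst(P_i,X)\succeq_i\worst(P_i,Y)$.

A rule is \emph{strategy-proof for optimists} (SPO) if $F(P)\succeq_i^OF(P')$ whenever $P'$ differs from $P$ only in the ballot of $i$. It is \emph{strategy-proof for pessimists} (SPP) if the same holds with $\succeq_i^P$. We call it \emph{strategy-proof} if it satisfies both.
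\end{definition}

\begin{definition}
Voter $i$ is a \emph{weak dictator} if his first choice is always elected. He is a \emph{range dictator} if $F(P)\succeq_i^OX$ and $F(P)\succeq_i^PX$ for all $P$ and all $X\in\CR$. He is a \emph{strong dictator} if $F(P)$ always consists of his first $k$ choices.
\end{definition}

A range dictator of a weakly viable rule is a weak dictator. For onto rules, range dictators and strong dictators are the same thing.

An \emph{upper set} of a ballot is an initial segment of it, and a \emph{lower set} is a final segment. We write $\bal{U_1,\dots,U_r}$ for any ballot in which each of $U_1$, $U_1\cup U_2$, \dots, $U_1\cup\dots\cup U_r$ is an upper set, omitting the braces around singletons. The sets may overlap. For instance, if $c\notin T$ then $\bal{T,A-c}$ ranks $T$ at the top and $c$ last.

\section{Monotonicity}

With three or more seats, a small change to a ballot can alter the middle of the committee in an arbitrary way. What survives is monotonicity with respect to upper sets. Throughout this section $F$ is strategy-proof.

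\subsection{Auxiliary results}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $P'$ be obtained from $P$ by replacing some ballots with ballots of the form $\bal{U}$.
\begin{enumerate}
\item If $F(P)$ meets $U$, then so does $F(P')$.
\item If $F(P)\sub U$, then $F(P')\sub U$.
\end{enumerate}
Conversely, any rule satisfying (1) is SPO and any rule satisfying (2) is SPP.
\end{lemma}
\begin{proof}
We can replace the ballots one at a time. If only voter $i$ changes, then (1) for all upper sets of $P_i'$ says exactly that an optimist with preferences $P_i'$ gains nothing by casting $P_i$. Statement (2) says the same of a pessimist.
\end{proof}

To \emph{merge} the voters along a partition of $V$ is to treat each part as a single voter, whose ballot is cast by all of its members.

\begin{corollary}
A committee $T\in\CR$ is elected whenever every voter casts a ballot $\bal{T}$. Merging voters yields a strategy-proof rule with the same range.
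\end{corollary}

Fixing the ballots of some voters also yields a strategy-proof rule for the remaining voters, though the range may shrink.

\subsection{Key blocking lemmata}

\begin{definition}
A coalition $I\sub V$ \emph{blocks} $a$ if its members can cast ballots that make $a$ lose however the others vote. We write $E(I)$ for the set of alternatives that $I$ blocks, and $E_i$ for $E(\set{i})$.
\end{definition}

A coalition that can block $a$ does not have to rank $a$ last. It is enough to agree on any viable committee without $a$.

\begin{lemma}\label{lem:block}
Let $I\sub V$ and $a\in A$.
\begin{enumerate}
\item If $a\notin E(I)$, then $a$ is elected whenever all voters outside $I$ rank it first.
\item If $a\in E(I)$ and $a\notin T\in\CR$, then $a$ loses whenever all voters in $I$ cast ballots $\bal{T}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a$ loses when all voters outside $I$ rank it first, then by monotonicity it loses however they vote. This gives (1).

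For (2), let the voters outside $I$ cast $\bal{a,T}$ and those in $I$ cast $\bal{T,A-a}$. The outcome lies in $A-a$, since $I$ could make $a$ lose. It lies in $T+a$, since the others could obtain $T$. So the outcome is $T$. By monotonicity it remains $T$ when the voters in $I$ switch to any ballots of the form $\bal{T}$. Now $a$ loses although the others rank it first, so it loses however they vote.
\end{proof}

\begin{corollary}\label{cor:block}
The following are true:
\begin{enumerate}
\item Let $a\notin T\in\CR$. At any profile where the voters in $I$ cast $\bal{T}$ and the others rank $a$ first, $a$ loses if and only if $a\in E(I)$. In particular, merging voters does not change what a union of parts blocks.
\item Voter $d$ is a weak dictator if and only if $E(V-d)=\emptyset$. If $E_d=A$, he is a range dictator.
\item Suppose there are two voters, and voter $i$ casts $\bal{T}$ with $T\in\CR$. Then every elected member of $E_i$ lies in $T$. The first choice of the other voter is elected if it lies in $T$ or outside $E_i$.
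\end{enumerate}
\end{corollary}
\begin{proof}
All of this is immediate from Lemma~\ref{lem:block} and strategy-proofness, given two observations. In (2), a voter with $E_d=A$ can obtain any $T\in\CR$ by casting $\bal{T}$. In (3), the other voter can obtain $T$ in the same way.
\end{proof}

The next lemma restricts the ways in which a voter can block one alternative and fail to block another.

\begin{lemma}\label{lem:shift}
Let there be two voters, let $T\in\CR$, and let $c\notin T\cup E_1$. Let $D$ be the set of $x\in T$ such that $T+c-x$ is elected at some profile where voter 1 casts a ballot $\bal{T,A-c}$. Then:
\begin{enumerate}
\item $D\neq\emptyset$.
\item If $x\in D$ and $a\in E_1\setminus T$, then $T+a-x\notin\CR$.
\item If $E_2=\emptyset$, then $|D|\geq 3$.
\end{enumerate}
\end{lemma}
\begin{proof}
At the profile $(\bal{T,A-c},\bal{c,T})$ the outcome lies in $T+c$ and contains $c$. This gives (1). Now fix $x\in D$, and a ballot $P_1$ of voter 1 that witnesses this.

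For (2), suppose $Y=T+a-x\in\CR$ and consider the profile $(P_1,\bal{Y,c})$. The outcome lies in $Y+c$, since voter 2 could obtain $T+c-x$. It lies in $A-c$, since voter 1 could obtain $Y$. So the outcome is $Y$, and $a$ is elected, contrary to Lemma~\ref{lem:block}(2).

For (3), suppose $|D|\leq 2$. Then $D\sub\set{x,y}$ for some $y\in T+c-x$. Let
\[
P_2=\bal{y,\,T+c-x,\,x},\qquad P_1'=\bal{x,\,T,\,A-c}.
\]
By monotonicity $F(P_1,P_2)=T+c-x$. Hence $F(P_1',P_2)\neq T$, as otherwise monotonicity would give $F(P_1,P_2)=T$. But $F(P_1',P_2)\sub T+c$, since voter 2 could obtain $T$, and this committee contains $x$ and $y$ by Corollary~\ref{cor:block}(3). It is therefore $T+c-z$ for some $z\in T\setminus\set{x,y}$. Then $z\in D$, a contradiction.
\end{proof}

Finally, we record the step that takes us from two voters to many.

\begin{lemma}\label{lem:three}
Suppose that for every $I\sub V$ exactly one of $E(I)$ and $E(V\setminus I)$ is nonempty. Then either $F$ has a weak dictator, or $V$ can be partitioned into three nonempty coalitions, none of which blocks anything.
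\end{lemma}
\begin{proof}
Since $E(V)\neq\emptyset$, there is a minimal $I$ with $E(I)\neq\emptyset$, and $I\neq\emptyset$ by hypothesis. If $I=\set{d}$, then $d$ is a weak dictator. Otherwise split $I$ into two nonempty parts. Neither part blocks anything, so they are not complementary, and $V\setminus I$ serves as the third part.
\end{proof}

\section{Elections with a single loser}

In this section $m=k+1$, so a rule amounts to the choice of one loser. SPO then says that a voter's first choice is elected if any ballot of his would elect it. SPP says that his last choice loses if any ballot of his would make it lose.

\subsection{Few alternatives}

\begin{lemma}\label{lem:loser}
Let $F$ be onto and strategy-proof, with two voters and $m=k+1$.
\begin{enumerate}
\item If $A=\set{a,b}$, then $a\in E_1$ if and only if $b\notin E_2$.
\item If $E_1=E_2=\emptyset$, then $m\geq 7$.
\item If $3\leq m\leq 5$, then one of $E_1,E_2$ is empty and the other has at least three elements.
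\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let voter 1 rank $b$ first and voter 2 rank $a$ first, and apply Corollary~\ref{cor:block}(1). This also covers the case $m=2$ of (2), so let $m\geq 3$.

As only one alternative loses, the voters cannot block distinct alternatives. Either one of $E_1,E_2$ is empty, or both are the same singleton. We may thus assume that $E_2\sub E_1$ and $|E_2|\leq 1$.

Let $\beta(x)$ be the set of alternatives other than $x$ that lose at some profile where voter 1 ranks $x$ last. Let $\alpha(y)$ be the set of alternatives other than $y$ that lose at some profile where voter 2 ranks $y$ last. We claim:
\begin{enumerate}
\item[(a)] If $x\in\alpha(y)$, then $y\notin\beta(x)$.
\item[(b)] If $x\notin E_1$, $y\notin E_2$ and $x\neq y$, then $|\beta(x)\cap\alpha(y)|\geq 2$.
\item[(c)] If $x\notin E_1$, then $|\beta(x)|\geq 3$. If $|E_1|\leq 1$ and $y\notin E_2$, then $|\alpha(y)|\geq 3$.
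\end{enumerate}

If (a) failed, we could pair the ballot of voter 1 witnessing $y\in\beta(x)$ with the ballot of voter 2 witnessing $x\in\alpha(y)$. By SPP both $x$ and $y$ would lose.

For (b), consider the profiles where voter 1 ranks $x$ last and voter 2 ranks $y$ last. The loser lies in $Z=(\beta(x)+x)\cap(\alpha(y)+y)$, and both first choices are elected by Corollary~\ref{cor:block}(3). Since $x\neq y$, any two distinct alternatives can be made the two first choices, in one order or the other. Hence $|Z|\geq 3$. By (a), $Z$ contains at most one of $x$ and $y$, which gives (b).

For (c), choose $y\notin E_2+x$. By (b) there is some $y'\in\beta(x)\setminus E_2$. Applying (b) to $x$ and $y'$ gives two further members of $\beta(x)$. The second statement is symmetric.

If $E_1=E_2=\emptyset$, then (a) and (c) give $6m\leq\sum_x|\beta(x)|+\sum_y|\alpha(y)|\leq m(m-1)$. This proves (2).

For (3), let $m\leq 5$ and suppose for contradiction that $|E_1|\leq 2$. Put $B=A\setminus E_1$. By (a) and (c), each member of $B$ lies in at most one of the sets $\alpha(y)$. If $E_1=E_2$ is a singleton, this contradicts (c), which gives $|\alpha(y)\cap B|\geq 2$ for every $y\in B$. So $E_2=\emptyset$.

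There is some $x\in B$ with $|\beta(x)\cap E_1|\leq 1$. This is clear unless $E_1=\set{u,v}$. In that case $|\alpha(u)|\geq 2$ by (b), so $\alpha(u)$ contains some $x\in B$, and $u\notin\beta(x)$ by (a). For this $x$, (b) gives
\[
\sum_{y\neq x}|\beta(x)\cap\alpha(y)|\geq 2m-2.
\]
The members of $\beta(x)\cap B$ contribute at most $m-1-|E_1|$ to the sum in total. The member of $\beta(x)\cap E_1$, if there is one, contributes at most $m-2$. So the sum is at most $\max(m-1,2m-4)$, a contradiction.
\end{proof}

\subsection{Two counterexamples}

Lemma~\ref{lem:loser} leaves room for an alternative that nobody blocks once $m\geq 4$, and for an alternative that both voters block once $m\geq 6$. Both occur. In the next two examples $x$ and $y$ are the last choices of voters 1 and 2, and $t_1$ and $t_2$ are their first choices.

\begin{example}\label{ex:protected}
Let $m=k+1\geq 4$ and fix $w\in A$. Define a rule $G$ as follows:
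\begin{enumerate}
\item If $x\neq w$, then $x$ loses.
\item If $x=w$ and $y\neq t_1$, then $y$ loses.
\item Otherwise, some alternative outside $\set{w,t_1,t_2}$ loses.
\end{enumerate}
The rule is onto, and $w$ loses exactly when both voters rank it last. Voter 1 always has his first choice elected, and his last choice loses whenever he could make it lose. If $x\neq w$, voter 2 has no influence. If $x=w$, his first choice is elected, and his last choice loses unless it is $t_1$, which cannot lose. So $G$ is strategy-proof. Neither voter blocks $w$, so there is no range dictator.
\end{example}

\begin{example}\label{ex:cycle}
Let $m=k+1\geq 6$. Fix $w\in A$ and arrange the other alternatives in a cycle.
\begin{enumerate}
\item If $x=w$ or $y=w$, then $w$ loses.
\item If $x=y\neq w$, then $x$ loses.
\item Otherwise, let $c=y$ if $x$ and $y$ are adjacent, and $c=x$ if they are not. As the cycle has length at least five, $x$ has a neighbour $z$ that is neither equal nor adjacent to $y$. The loser is the first of $c,z,w$ that lies outside $\set{t_1,t_2}$.
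\end{enumerate}
The rule is onto. A voter's first choice loses only if it is $w$ and the other voter ranks $w$ last, in which case he has no influence. So SPO holds.

For SPP, a voter who ranks $w$ last sees it lose. Voter 1 can make some $a\neq w$ lose only if $y\neq w$, $a\neq t_2$, and $a$ is equal to $y$ or not adjacent to it. In that case $a$ loses whenever he ranks it last. Voter 2 can make $a\neq w$ lose only if $x\neq w$, $a\neq t_1$, and $a$ is equal or adjacent to $x$. Again $a$ loses whenever he ranks it last. So the rule is strategy-proof. Both voters block $w$, so there is no weak dictator.
\end{example}

\section{The range of an election}

\subsection{Circuits}

Every strategy-proof rule contains many elections with a single loser. We name them by analogy with matroids, although $\CR$ need not be the set of bases of a matroid.

\begin{definition}
For $T\in\CR$ and $a\notin T$, the \emph{circuit} $C(T,a)$ is the set of all $x\in T+a$ with $T+a-x\in\CR$. It always contains $a$.
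\end{definition}

For $k=2$, the first statement below corresponds to the edge-connectivity of \citet{IW}.

\begin{lemma}\label{lem:circuit}
Let $F$ be weakly viable and strategy-proof, and let $C=C(T,a)$.
\begin{enumerate}
\item $2\leq|C|\leq k+1$. In particular, $T+a-x\in\CR$ for some $x\in T$.
\item There is an onto, strategy-proof rule on the alternatives $C$, with the same voters and a single loser, under which each coalition $I$ blocks exactly $E(I)\cap C$.
\end{enumerate}
\end{lemma}
\begin{proof}
If every voter casts $\bal{a,T}$, then by weak viability and monotonicity the outcome contains $a$ and lies in $T+a$. This gives (1).

For (2), extend each ballot on $C$ to $A$ by inserting $(T+a)\setminus C$ immediately after the first choice and appending $A\setminus(T+a)$, both in a fixed order. At a profile of such ballots $F$ elects $T+a-x$ for some $x\in C$, and we declare $x$ the loser. A voter's first choice in $C$ is still his first choice, and his last choice in $C$ is his last in $T+a$. So the new rule inherits SPO and SPP. A ballot ranking $x$ last in $C$ extends to a ballot $\bal{T+a-x}$. Hence the new rule is onto, and by Corollary~\ref{cor:block}(1) the same coalitions block $x$ under both rules.
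\end{proof}

Together with Lemma~\ref{lem:loser}, this classifies the circuits when $k\leq 4$.

\begin{corollary}\label{cor:types}
Let $F$ be weakly viable and strategy-proof, with two voters and $k\leq 4$. Let $N=A\setminus(E_1\cup E_2)$. Every circuit is of one of the following types:
\begin{enumerate}
\item[(i)] a pair contained in $E_1\setminus E_2$ or in $E_2\setminus E_1$;
\item[(ii)] a pair $\set{a,b}$ with $a\in E_1\cap E_2$ and $b\in N$;
\item[(iii)] a set with at least three members of one of $E_1,E_2$ and no member of the other.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:pairs}
Let $F$ be weakly viable and strategy-proof, with three voters and $k\leq 4$. If no single voter blocks anything, then every circuit is a pair.
\end{corollary}
\begin{proof}
Suppose not. By Lemma~\ref{lem:circuit} we may assume that $F$ is onto and $3\leq m=k+1\leq 5$. Merging any two voters and applying Lemma~\ref{lem:loser}(3), we see that they block at least three alternatives. As $m\leq 5$, some $z$ is blocked both by $\set{1,3}$ and by $\set{2,3}$.

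Fix a ballot for voter 3 that ranks $z$ last. By Lemma~\ref{lem:block}(2), each of the two remaining voters blocks $z$ in the resulting rule. The possible losers of this rule include $z$ and all of $E(\set{1,2})$. So the rule is weakly viable, and its possible losers form a circuit of size at least three that contains $z$. This contradicts Corollary~\ref{cor:types}.
\end{proof}

\subsection{Reducibility and decomposability}

Ianovski and Wilson call $F$ \emph{reducible} if $A$ can be partitioned into nonempty sets $B$ and $C$ so that $F(P)=G(P|B)\cup H(P|C)$, where $G$ and $H$ each fill a fixed number of seats. Their main theorem is the following.

\begin{theorem}[\citealp{IW}]
An irreducible, weakly viable, strategy-proof rule with $k=2$ has a range dictator.
\end{theorem}

With three seats a rule can be irreducible for a trivial reason, namely that it pays attention to whether a voter is indifferent.

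\begin{example}\label{ex:literal}
Let $A=\set{a,b,y,z}$. Always elect $y$ and $z$. A voter who ranks $y$ first and $z$ last is said to abstain. The third seat goes to $a$ if voter 1 or voter 2 prefers $a$ to $b$ and does not abstain, and to $b$ otherwise. An abstainer is indifferent between the two outcomes, so the rule is strategy-proof. Both voters block $b$, so there is no weak dictator. Yet the rule is irreducible, since $a$ and $b$ must lie in the same part, and moving either $y$ or $z$ alone can change the choice between them.
\end{example}

This election is just a vote between two alternatives. To exclude it we follow \citet{Barbera2005} and place the condition on the range.

\begin{definition}
The range \emph{splits along} a nonempty proper subset $B$ of $A$ if $(X\cap B)\cup(Y\setminus B)\in\CR$ for all $X,Y\in\CR$. A rule is \emph{decomposable} if its range splits along some set, and \emph{indecomposable} otherwise.
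\end{definition}

\begin{fact}\label{fact:split}
If the range splits along $B$, then $|X\cap B|$ is the same for all $X\in\CR$, and every circuit lies inside $B$ or outside it. In particular, onto rules are indecomposable. Under an indecomposable rule every alternative sometimes loses.
\end{fact}
\begin{proof}
The set $(X\cap B)\cup(Y\setminus B)$ has $k$ elements only if $|X\cap B|=|Y\cap B|$, and the claim about circuits follows. Under an onto rule any two alternatives share a circuit. If $a$ never loses, the range splits along $\set{a}$.
\end{proof}

Reducible rules are clearly decomposable, so our indecomposable counterexamples are also irreducible. For weakly viable, strategy-proof rules with $k=2$ the two notions agree: a range that splits is a bipartite graph, and \citet{IW} show that the rule is then reducible.

\section{Indecomposable elections}

\subsection{At most four seats}

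We first show that two voters cannot share the power to block.

\begin{proposition}\label{prop:two}
Let $F$ be indecomposable, weakly viable and strategy-proof, with two voters, $k\leq 4$ and $m\geq 3$. Then exactly one of $E_1,E_2$ is nonempty.
\end{proposition}
\begin{proof}
We use the set $N$ and the types of Corollary~\ref{cor:types}. Circuits exist, and each contains a blocked alternative, so at least one of $E_1,E_2$ is nonempty. Suppose both are. We will show that the range splits.

\emph{Step 1: no circuit contains two members of $N$.} Such a circuit $C$ would be of type (iii), so $|C|=5$ and $k=4$, and $C-x\in\CR$ for every $x\in C$. Without loss of generality $C$ meets $E_1$ and not $E_2$. Take $x\in C\cap E_1$ and $a\in E_2$. By Lemma~\ref{lem:circuit}(1), $C-x-y+a\in\CR$ for some $y\in C-x$. Then the circuit $C(C-y,a)$ contains the distinct alternatives $x\in E_1$ and $a\in E_2$, which none of the three types allows.

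\emph{Step 2: if $E_1\cap E_2\neq\emptyset$, the range splits.} Let $a\in E_1\cap E_2$, and choose $T\in\CR$ without $a$. By Lemma~\ref{lem:circuit}(1) and Step 1, any member of $N\setminus T$ can be brought into $T$ at the expense of an alternative outside $N$. So we may assume $N\sub T$. The circuit $C(T,a)$ is of type (ii), say $\set{a,b}$ with $b\in N$. Put $T'=T+a-b$.

We claim that no $X\in\CR$ contains both $a$ and $b$. Given such an $X$, let
\[
X'=F(\bal{a,T'},\bal{b,X}),\qquad X''=F(\bal{b,X'},\bal{a,T'}).
\]
By Corollary~\ref{cor:block}(3), $X'$ contains $a$ and $b$, and $X'\cap E_1\sub T'$. By the same corollary $X''$ contains $a$ and $b$, and we have $X''\cap E_1\sub X'\cap E_1\sub T'$ and $X''\cap E_2\sub T'$. Since $N\sub T$, it follows that $X''\sub T+a$. But then $X''$ omits a member of $C(T,a)=\set{a,b}$. This contradiction proves the claim.

By the claim and Lemma~\ref{lem:circuit}(1), if a member of $\CR$ contains one of $a,b$, then replacing it with the other gives a member of $\CR$. Suppose $X\in\CR$ contains neither. Then $C(X,a)=\set{a,b'}$ for some $b'\in N-b$. So $X+a-b'\in\CR$, and hence $X+b-b'\in\CR$. Now $C(X,b)$ contains $b$ and $b'$, contrary to Step 1. Thus every member of $\CR$ contains exactly one of $a,b$, and the range splits along $\set{a,b}$.

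\emph{Step 3: if $E_1\cap E_2=\emptyset$ and $N=\emptyset$, the range splits.} For $X,Y\in\CR$, Corollary~\ref{cor:block}(3) gives
\[
F(\bal{X},\bal{Y})\sub(X\cap E_1)\cup(Y\setminus E_1).
\]
Hence $|X\cap E_1|\geq|Y\cap E_1|$, and by symmetry these numbers are equal. So the inclusion is an equality, and the range splits along $E_1$.

\emph{Step 4: if $E_1\cap E_2=\emptyset$ and $N\neq\emptyset$, the range splits.} Let $w\in N$ and choose $Y\in\CR$ without $w$. The circuit $C(Y,w)$ must be of type (iii), so without loss of generality $Y$ contains three members of $E_1$.

Every $X\in\CR$ meets $E_2$. Indeed, if $a\in E_2\setminus X$, then $C(X,a)$ is of type (i) or (iii) and contains another member of $E_2$. So $k=4$, and $Y$ consists of three members of $E_1$ and some $z\in E_2$.

For $X\in\CR$, consider the profile $(\bal{X,Y},\bal{Y})$. The outcome lies in $X\cup Y$, since voter 1 could obtain $Y$. It avoids $E_1\setminus X$ and $E_2\setminus Y$, so it lies in $(X\setminus E_2)+z$. Hence $|X\setminus E_2|\geq 3$, and $X$ has exactly one member in $E_2$. As this holds throughout $\CR$, Lemma~\ref{lem:circuit}(1) shows that this member can be replaced with any other member of $E_2$. So the range splits along $E_2$.
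\end{proof}

\begin{proposition}\label{prop:small}
Let $F$ be indecomposable, weakly viable and strategy-proof, with $k\leq 4$ and $m\geq 3$. Then $F$ has a weak dictator. If $k\leq 2$, or $k=3$ and $m\geq 5$, he is a range dictator.
\end{proposition}
\begin{proof}
The empty coalition blocks nothing and $V$ blocks something. For every other coalition we merge it and its complement into two voters, and apply Proposition~\ref{prop:two}. So Lemma~\ref{lem:three} applies. If there is no weak dictator, we can merge $V$ into three voters, none of whom blocks anything.

Every alternative $a$ sometimes loses, so it lies in a circuit. By Corollary~\ref{cor:pairs} this circuit is a pair $\set{a,b}$. No single voter blocks $b$, so by Lemmata~\ref{lem:circuit}(2) and~\ref{lem:loser}(1) any two voters block $a$. Thus any two voters block everything. Now fix a ballot $\bal{T}$ for voter 3, with $T\in\CR$. By Lemma~\ref{lem:block}(2) the resulting rule still has range $\CR$, and each of its two voters blocks every alternative outside $T$. This contradicts Proposition~\ref{prop:two}, so $F$ has a weak dictator.

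Call him voter 1 and merge the others into voter 2, so that $E_2=\emptyset$. Suppose that $k\leq 3$ and he is not a range dictator, so that $E_1\neq A$. Take any $c\notin E_1$ and any $T\in\CR$ without $c$. By Lemma~\ref{lem:shift}(3), $k=3$ and $D=T$. Lemmata~\ref{lem:shift}(2) and~\ref{lem:circuit}(1) then give $E_1\sub T$. The circuit $C(T,c)=T+c$ is of type (iii), so $E_1=T$.

We have shown that $E_1$ is the only member of $\CR$ that omits an alternative outside $E_1$. If $m\geq 5$, then $T+c-x$ with $x\in T$ is another. Hence $k=3$ and $m=4$.
\end{proof}

\subsection{Larger committees}

One might hope that Examples~\ref{ex:protected} and~\ref{ex:cycle} owe their existence to a shortage of alternatives. They do not. In the next two examples we use the fact that a voter cannot improve the best or worst member of a union without improving the best or worst member of one of its parts.

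\begin{example}\label{ex:trade}
Let $k\geq 4$ and $m\geq k+2$. Partition $A$ into $B$ and $C$ with $|B|=k$, and let $G$ be the rule of Example~\ref{ex:protected} on $B$. Define
\[
F(P)=\begin{cases}B&\text{if $B$ is an upper set of $P_1$,}\\ G(P|B)+\best(P_1,C)&\text{otherwise.}\end{cases}
\]
The range consists of $B$ and all sets $B+c-x$ with $x\in B$ and $c\in C$. So $F$ is weakly viable, and it is indecomposable by Fact~\ref{fact:split}.

Voter 2 can affect the outcome only through $G$, so he cannot manipulate. Voter 1 always has his first choice elected. In the first case he receives his first $k$ choices. In the second case he ranks $\best(P_1,C)$ above some member of $B$, so as a pessimist he does not prefer $B$ to the outcome. Nor can he improve either of its two parts. So $F$ is strategy-proof. Neither voter blocks $w$, although $w$ can lose, so there is no range dictator.
\end{example}

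\begin{example}\label{ex:punctured}
Let $k\geq 5$ and $m\geq k+2$. Partition $A$ into $B$ and $C$ with $|B|=k-1\geq 4$, so that $|C|\geq 3$. Let $G$ be the rule of Example~\ref{ex:protected} on $B$, and fix distinct $u,v\in C$. We let $G$ fill $k-2$ seats and voter 2 fill the other two from $C$, but we forbid the single committee $X_0=(B-w)\cup\set{u,v}$.

Call $P_2$ \emph{exceptional} if its last choice in $B$ is $w$ and its first two choices in $C$ form the set $\set{u,v}$. In that case let $z$ be its third choice in $C$. Put $F(P)=G(P_1|B,Q)\cup Y$, where:
\begin{enumerate}
\item If $P_2$ is not exceptional, then $Q=P_2|B$, and $Y$ consists of the first two choices of $P_2$ in $C$.
\item If $P_2$ is exceptional and $z\succ_2w$, then $Q=P_2|B$ and $Y=\set{\best(P_2,C),z}$.
\item If $P_2$ is exceptional and $w\succ_2z$, then $Q$ is $P_2|B$ with its last two alternatives swapped, and $Y=\set{u,v}$.
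\end{enumerate}
Under $G$, the alternative $w$ loses only if $Q$ ranks it last. So $X_0$ is never elected. Every other committee with $k-2$ members in $B$ and two in $C$ is elected when both voters rank it at the top. By Fact~\ref{fact:split} the range could split only along $B$ or $C$, and the absence of $X_0$ prevents this. So $F$ is weakly viable and indecomposable.

Voter 1 affects the outcome only through $G$, so he cannot manipulate. The set $Y$ always contains $\best(P_2,C)$. Within $B$, voter 2 either has no influence or has the first choice of $Q$ elected, and this is $\best(P_2,B)$. So he cannot manipulate as an optimist.

Consider voter 2 as a pessimist. In case 1 he can improve neither part of the outcome. In cases 2 and 3, every committee in the range contains either $w$ or a member of $C$ no better than $z$. In case 2 he therefore cannot raise the worst member above $z$, nor above the worst member of $G(P|B)$, and sincere voting attains the lower of these two bounds. In case 3 he cannot raise it above $w$, nor above the worse of $u$ and $v$, and again sincere voting attains the lower bound of the two. So $F$ is strategy-proof.

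Voter 1 blocks the members of $B-w$ and voter 2 blocks $u$. So there is no weak dictator.
\end{example}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $m\geq 3$ and $k<m$, and consider the indecomposable, weakly viable $k$-committee selection rules on $m$ alternatives that satisfy SPO and SPP.
\begin{enumerate}
\item All of them have a weak dictator if and only if $k\leq 4$.
\item All of them have a range dictator if and only if $k\leq 2$, or $k=3$ and $m\geq 5$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:small}. For $k\geq 5$, Examples~\ref{ex:cycle} and~\ref{ex:punctured} cover every $m>k$. They have no weak dictator, and hence no range dictator. Example~\ref{ex:protected} has no range dictator for $(k,m)=(3,4)$ and $(4,5)$, and Example~\ref{ex:trade} has none for $k=4$ and $m\geq 6$.
\end{proof}

\section{Onto elections}

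\subsection{Weak dictators}

When every committee is viable, two losers suffice to restore the conclusion of Duggan and Schwartz, however many seats there are.

\begin{lemma}\label{lem:allornothing}
Let $F$ be onto and strategy-proof, with $m\geq k+2$. Then $E(I)$ is either $\emptyset$ or $A$, for every $I\sub V$.
\end{lemma}
\begin{proof}
This is clear for $I=\emptyset$ and $I=V$. Otherwise merge $I$ into voter 1 and its complement into voter 2. Suppose $a\in E_1$ and $c\notin E_1$, and choose a committee $T$ containing neither. By Lemma~\ref{lem:shift}, $T+a-x\notin\CR$ for some $x\in T$. But $F$ is onto.
\end{proof}

\begin{proposition}\label{prop:oligarchy}
Let $F$ be onto and strategy-proof, with $m\geq k+2$. There is a nonempty $O\sub V$ such that $E(I)=A$ if $O\sub I$, and $E(I)=\emptyset$ otherwise. In particular, every member of $O$ is a weak dictator.
\end{proposition}
\begin{proof}
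Call $I$ \emph{decisive} if $E(I)=A$. Then $V$ is decisive and $\emptyset$ is not, and supersets of decisive coalitions are decisive. By Lemma~\ref{lem:allornothing} it suffices to show that if $I$ and $J$ are decisive, then $I\cap J$ blocks something.

Take a committee $T$ and some $t\in T$, and fix a ballot $\bal{t,T}$ for each voter outside $I$. This leaves a strategy-proof rule $F'$ for the voters in $I$, which is onto by Lemma~\ref{lem:block}(2). If the members of $I\cap J$ cast $\bal{T}$, then all members of $J$ have done so, and $T$ is elected. Hence $I\cap J$ blocks something under $F'$, and by Lemma~\ref{lem:allornothing} it blocks $t$ under $F'$. So $t$ loses at some profile where everybody outside $I\cap J$ ranks it first. By Lemma~\ref{lem:block}(1), $I\cap J$ blocks $t$ under $F$.
\end{proof}

\begin{theorem}\label{thm:onto}
Let $m\geq 3$ and $k<m$. Every onto $k$-committee selection rule on $m$ alternatives that satisfies SPO and SPP has a weak dictator if and only if $m\geq k+2$ or $k\leq 4$.
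\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:oligarchy} and~\ref{prop:small} with Example~\ref{ex:cycle}.
\end{proof}

\subsection{Diarchies}

It remains to ask when $O$ must be a single voter. From now on $\ell=m-k$ is the number of losers.

\begin{definition}
A \emph{diarchy} is an onto, strategy-proof rule with two voters, both of whom are weak dictators.
\end{definition}

\begin{fact}\label{fact:diarchy}
Let $\ell\geq 2$. There is an onto, strategy-proof rule without a strong dictator if and only if there is a diarchy with the same $k$ and $m$. Every diarchy has $k\geq 6$.
\end{fact}
\begin{proof}
A diarchy has no strong dictator, and further voters can be ignored. Conversely, if there is no strong dictator then $|O|\geq 2$ in Proposition~\ref{prop:oligarchy}. Keeping one member of $O$ and merging all the other voters gives a diarchy. Finally, the circuits of a diarchy have $k+1$ elements, so $k+1\geq 7$ by Lemmata~\ref{lem:circuit}(2) and~\ref{lem:loser}(2).
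\end{proof}

Diarchies exist with any number of losers. We build them from random tournaments, in the manner of \citet{Erdos1963}.

\begin{proposition}\label{prop:tournament}
If $k$ is sufficiently large and $1\leq\ell\leq\frac13\log_2k$, there is a diarchy.
\end{proposition}
\begin{proof}
Given a tournament on $A$, let $\Delta(L)$ be the set of alternatives outside $L$ that beat every member of $L$. In a uniformly random tournament, if $|L|=2\ell$ then $|\Delta(L)|$ is binomial with mean $\mu=(k-\ell)4^{-\ell}\geq k^{1/3}/2$. By the Chernoff bound it is below $\mu/2$ with probability at most $e^{-\mu/8}$. There are only $e^{O(\log^2k)}$ such sets $L$. So we can fix a tournament in which $|\Delta(L)|\geq\ell+2$ whenever $|L|\leq 2\ell$.

Let $t_i$ be the first choice of voter $i$ and $L_i$ the set of his last $\ell$ choices. Put
\[
Y_i=(L_i\cup\Delta(L_i))-t_i,\qquad Y=Y_1\cap Y_2,\qquad Z=Y\cap(L_1\cup L_2).
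\]
Then $|Y|\geq|\Delta(L_1\cup L_2)|-2\geq\ell$. If $Z$ contained some $x\in L_1\setminus L_2$ and some $y\in L_2\setminus L_1$, each would beat the other. So $Z$ lies in $L_1$ or in $L_2$, and $|Z|\leq\ell$. Let the losers be any $\ell$ members of $Y$ that include $Z$.

Both first choices are elected, which gives SPO. If $L_1=L_2$, this set is the set of losers, so the rule is onto. Suppose voter 1 could make a lower set $U$ of his sincere ballot lose. Then $U\sub Y_2$ and $|U|\leq\ell$, so $U\sub L_1\cap Y_2\sub Z$, and $U$ already loses. The same applies to voter 2, which gives SPP.
\end{proof}

We turn to upper bounds on $\ell$. Fix a diarchy. For the rest of this section $P$ denotes a ballot of voter 1 and $Q$ a ballot of voter 2. A set \emph{can lose against} a ballot if the other voter has a reply at which all of its members lose. Let $K_1(P)$ and $K_2(Q)$ be the sets of alternatives that cannot lose against $P$ and $Q$ respectively.

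\begin{lemma}\label{lem:clash}
Let $R$, $S$ and $\set{p}$ be disjoint, with $S\neq\emptyset$ and $|R\cup S|=\ell$. Let $R$ and $R+p$ be lower sets of $P$, and let $R$ and $R\cup S$ be lower sets of $Q$. If $S$ can lose against $P$, then $p\in K_2(Q)$.
\end{lemma}
\begin{proof}
By monotonicity, a lower set of one ballot that can lose against the other ballot does lose.

Suppose $U$ can lose against a ballot that has $R$ as a lower set, and $|R\cup U|\leq\ell$. We claim that $R\cup U$ can lose against that ballot too. Reply with a ballot that has $U$ and $R\cup U$ as lower sets. Then $U$ loses. The set $R$ can lose against the reply, since the reply can be copied, so $R$ loses as well. This proves the claim.

It follows that $R\cup S$ can lose against $P$, and so is exactly the set of losers at $(P,Q)$. If $p$ could lose against $Q$, then so could $R+p$, and $p$ would also lose at $(P,Q)$.
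\end{proof}

\begin{lemma}\label{lem:large}
In a diarchy there are ballots $P^*$ and $Q^*$ with $|K_1(P^*)|\geq\ell$ and $|K_2(Q^*)|\geq\ell$. Consequently $m<2k$.
\end{lemma}
\begin{proof}
Choose $Q^*$ so that $K=K_2(Q^*)$ is as large as possible, and suppose $|K|<\ell$. Choose $R\supseteq K$ with $|R|=\ell-1$. Let $W=A\setminus R$, so that $|W|=k+1$, and let $\sigma$ be a permutation of $W$ without fixed points. For each $p\in W$ choose ballots $P^p$ and $Q^p$ that have $R$ and $R+p$ as lower sets, with first choices $\sigma(p)$ and $\sigma^{-1}(p)$ respectively.

For distinct $p,q\in W$, Lemma~\ref{lem:clash} shows that $q\in K_1(P^p)$ or $p\in K_2(Q^q)$. If $q=\sigma(p)$ then both hold, as both voters are weak dictators. Hence
\[
\sum_{p\in W}\bigl(|K_1(P^p)|+|K_2(Q^p)|\bigr)\geq(k+1)^2.
\]
However, $K_1(P^p)$ lies among the first $k$ choices of $P^p$, so it is disjoint from $K$. Both sets are elected at $(P^p,Q^*)$, so $|K_1(P^p)|\leq k-|K|$. As $|K_2(Q^p)|\leq|K|$, the sum is at most $k(k+1)$, a contradiction. The existence of $P^*$ is symmetric.

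Voter 1 may rank first an alternative outside $K$, which is then elected together with $K$. So $\ell\leq|K|\leq k-1$.
\end{proof}

\subsection{The asymptotic threshold}

So far we have applied Lemma~\ref{lem:clash} only with $|S|=1$. Each value $|S|=s$ will give a saving of order $1/s$, and the harmonic series diverges. To make the savings accumulate we need the following form of a theorem of Erd\H{o}s. A \emph{box of side $n$} in $W^s$ is a product of $s$ subsets of $W$, called its \emph{sides}, each with $n$ elements.

\begin{theorem}[\citealp{Erdos1964}]\label{thm:erdos}
Given $s$, $n$ and $\gamma>0$, if $W$ is a sufficiently large finite set, then every subset of $W^s$ with at least $\gamma|W|^s$ elements contains a box of side $n$.
\end{theorem}

\begin{lemma}\label{lem:boxes}
For every $\varepsilon\in(0,1)$ there are $j$ and $m_0$ with the following property. Let $m\geq m_0$, and let $H_j,\dots,H_1$ be random families of subsets of $A$. Suppose that for every $s$, given $H_j,\dots,H_{s+1}$, each $s$-element set belongs to $H_s$ with probability at least $\varepsilon$. Then with positive probability every set of at least $\varepsilon m$ alternatives contains a member of some $H_s$.
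\end{lemma}
\begin{proof}
Choose $j$ with $\prod_{s=2}^j(1-\frac{\varepsilon}{2s})<\varepsilon^2/4$, and let $\gamma=\varepsilon/(4j)$. Let $n_1=1$. For $s=2,\dots,j$ choose $n_s\geq s^2$ so that Theorem~\ref{thm:erdos} applies to $s$, $n_{s-1}$ and $\gamma$ whenever $|W|\geq n_s$. Put $m_0=n_j$. If the conclusion fails, we can choose a set $X$, as a function of $H_j,\dots,H_1$, that has at least $\varepsilon m$ elements and contains no member of any $H_s$.

Using independent random choices, we construct sets $A=W_j\supseteq\dots\supseteq W_1$. At step $s=j,\dots,2$, call a tuple in $W_s^s$ \emph{marked} if its entries are distinct and form a member of $H_s$. Remove boxes greedily from the marked tuples and from the unmarked tuples, by a procedure depending only on $W_s$ and $H_s$. This covers all but a fraction $2\gamma$ of $W_s^s$ with disjoint boxes of side $n_{s-1}$, each wholly marked or wholly unmarked. Pick a uniformly random tuple in $W_s^s$, and let $\xi_s$ be 1 if it is marked and 0 otherwise. If the tuple is not covered, the process \emph{aborts}. Otherwise $W_{s-1}$ is one of the $s$ sides of its box, chosen uniformly.

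Let $\CE$ be the event that the process does not abort and the single member of $W_1$ lies in $X$. Let $\omega=\prod_{s=2}^j(1-\xi_s/s)$ if the process does not abort, and $\omega=0$ if it does. We make three estimates.

First, condition on all the families. Given that a tuple lies in a particular box, each of its entries is uniform on the corresponding side. So a given member of $W_s$ passes to $W_{s-1}$ with probability at most $n_{s-1}/|W_s|$, and a given alternative reaches $W_1$ with probability at most $1/m$. Hence
\[
\Pr[\CE]\geq 1-2j\gamma-(1-\varepsilon)=\varepsilon/2.
\]

Second, still condition on all the families. A marked box has a side disjoint from $X$. So given the box picked at step $s$, the set $W_{s-1}$ meets $X$ with probability at most $1-\xi_s/s$, and it can do so only if $W_s$ meets $X$. Applying this to each step in turn gives $\mathbb{E}[\mathbf{1}_{\CE}/\omega]\leq 1$, where the quotient is taken to be 0 outside $\CE$.

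Third, condition only on $H_j,\dots,H_{s+1}$ and the choices made before step $s$. Since $|W_s|\geq s^2$, the tuple picked at step $s$ has distinct entries with probability at least $1/2$. So it is marked with probability at least $\varepsilon/2$. Hence $\mathbb{E}[\omega]\leq\prod_{s=2}^j(1-\frac{\varepsilon}{2s})<\varepsilon^2/4$.

The Cauchy-Schwarz inequality now gives $\Pr[\CE]^2\leq\mathbb{E}[\omega]\,\mathbb{E}[\mathbf{1}_{\CE}/\omega]<\varepsilon^2/4$, contrary to the first estimate.
\end{proof}

\begin{proposition}\label{prop:sublinear}
For every $\eta\in(0,1)$, if $k$ is sufficiently large there is no diarchy with $\ell\geq\eta k$.
\end{proposition}
\begin{proof}
Suppose there is one. Let $\varepsilon=\eta/7$, take $j$ and $m_0$ from Lemma~\ref{lem:boxes}, and let $h=\lfloor\ell/3\rfloor$. By Lemma~\ref{lem:large} we have $m<2k$, so for large $k$ we have $h\geq\varepsilon m$, $h\geq j$ and $m\geq m_0$.

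Take $P^*$ and $Q^*$ from Lemma~\ref{lem:large}. Choose a set $R$ of $\ell-j$ alternatives that contains $h$ members of $K_1(P^*)$ and $h$ members of $K_2(Q^*)$. If $L\supseteq R$ has $\ell$ elements, then at any profile involving $P^*$ or $Q^*$ at least $h$ members of $L$ are elected. So at any such profile at least $h$ alternatives outside $L$ lose.

Pick a uniformly random sequence $p_j,\dots,p_1$ of distinct alternatives outside $R$, and put $R_s=R\cup\set{p_j,\dots,p_{s+1}}$ for $0\leq s\leq j$. Thus $R_j=R$ and $|R_s|=\ell-s$. Let $P$ be a ballot in which every $R_s$ is a lower set, and let $X$ be the set of losers at $(P,Q^*)$ that lie outside $R_0$. Then $|X|\geq h\geq\varepsilon m$.

For $s\geq 1$ and each $s$-element set $S$ disjoint from $R_s$, fix a ballot $Q(R_s,S)$ that depends only on $R_s$ and $S$, and has $R_s$ and $R_s\cup S$ as lower sets. Let $H_s$ consist of the $s$-element sets $S$ that either meet $R_s+p_s$ or satisfy $p_s\notin K_2(Q(R_s,S))$. Every subset of $X$ avoids $R_0$ and can lose against $P$. So by Lemma~\ref{lem:clash}, $X$ contains no member of any $H_s$.

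The family $H_s$ depends only on $p_j,\dots,p_s$. Fix $p_j,\dots,p_{s+1}$ and an $s$-element set $S$. If $S$ meets $R_s$, it is certain to be in $H_s$. If not, at least $h$ alternatives outside $R_s\cup S$ lose at $(P^*,Q(R_s,S))$. With probability at least $h/m\geq\varepsilon$ one of them is $p_s$, and then $S\in H_s$. So Lemma~\ref{lem:boxes} applies, and contradicts the existence of $X$ for every choice of the sequence.
\end{proof}

\begin{theorem}\label{thm:strong}
For $k\geq 3$, let $m^*(k)>k$ be the least integer such that, whenever $m\geq m^*(k)$, every onto $k$-committee selection rule satisfying SPO and SPP has a strong dictator. Then $k+2\leq m^*(k)\leq 2k$, and $m^*(k)=k+2$ for $k\leq 5$. For large $k$,
\[
k+\tfrac13\log_2k\;\leq\;m^*(k)\;\leq\;k+o(k).
\]
\end{theorem}
\begin{proof}
The lower bounds are Example~\ref{ex:protected} and Proposition~\ref{prop:tournament}. The upper bounds follow from Fact~\ref{fact:diarchy}, Lemma~\ref{lem:large} and Proposition~\ref{prop:sublinear}.
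\end{proof}

\section{Summary}

Let $m\geq 3$. For indecomposable, weakly viable elections that satisfy SPO and SPP:
\begin{itemize}
\item With at most three seats a range dictator exists, except that for $k=3$ and $m=4$ only a weak dictator is guaranteed.
\item With four seats a weak dictator exists, but a range dictator is not guaranteed for any $m$.
\item With five or more seats a weak dictator is not guaranteed for any $m$.
\end{itemize}
If the election is also onto, then for any number of seats:
\begin{itemize}
\item A weak dictator exists once $m\geq k+2$.
\item A strong dictator exists once $m\geq 2k$, and the true threshold is $k+o(k)$.
\end{itemize}

\subsection{Discussion}

\subsubsection{Extending the results}

Theorems~\ref{thm:main} and~\ref{thm:onto} settle every pair $(k,m)$. Theorem~\ref{thm:strong} determines $m^*(k)$ only to first order, and we do not know where $m^*(k)-k$ lies between $\frac13\log_2k$ and $o(k)$. By Fact~\ref{fact:diarchy} this is a question about two voters. We have also not classified the individual ranges that force a weak dictator when $k\geq 5$. Example~\ref{ex:punctured} shows that such a range must do more than fail to be a product, and Lemma~\ref{lem:shift}, which holds for every range, is a natural place to start.

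\subsubsection{Manipulation model}

Ianovski and Wilson cautioned that optimists and pessimists may be a poor model of voters once a committee has more than two members. Our counterexamples support this, since each one relies on a voter's indifference to the middle of the committee. We do not offer them as rules to be used. The same weakness of the model strengthens the impossibility results, which apply to every notion of strategy-proofness that rules out at least these two kinds of manipulator. Under any such notion, if every committee is viable and at least two candidates must lose, some voter can always seat his favourite.

\end{document}
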